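\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\ul}{\underline}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
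\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Current-vortex sheets with surface tension]{A short proof of well-posedness for incompressible current-vortex sheets with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of C.~Li and H.~Li on the two-phase problem in ideal incompressible MHD: local well-posedness with surface tension, and the zero surface tension limit under the Syrovatskij condition. No paradifferential or pseudodifferential calculus is used. Regularity is measured by real powers of the capillary operator, and both theorems follow from one contraction estimate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}
Two ideal incompressible plasmas of unit density fill the slab $\T\times(-1,1)$, whose walls are $\Gamma^\pm=\T\times\{\pm1\}$. They are separated by a graph $\Gamma_f=\{x_3=f(t,x')\}$, $x'=(x_1,x_2)$, and occupy the regions $\Om_f^\pm=\{x_3\gtrless f(t,x')\}$. In each region the velocity $u=u^\pm$, the magnetic field $h=h^\pm$ and the total pressure $p=p^\pm$ obey
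\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\pa_tu+u\cdot\na u-h\cdot\na h+\na p=0,\\
&\pa_th+u\cdot\na h-h\cdot\na u=0,\\
&\dv u=\dv h=0.
\end{aligned}\right.
\end{equation}
Put $N=(-\na f,1)$, and write $\ul g(x')=g(x',f(x'))$ for the trace of $g$ on $\Gamma_f$. The kinematic conditions are
\begin{equation}\label{kin}
\ul u^\pm\cdot N=\pa_tf,\qquad \ul h^\pm\cdot N=0,\qquad u_3^\pm=h_3^\pm=0\ \text{ on }\Gamma^\pm .
\end{equation}
Surface tension with coefficient $\sigma\ge0$ enters through
\begin{equation}\label{jump}
[p]:=\ul p^+-\ul p^-=\sigma H(f),\qquad H(f)=\dv\mathsf F(\na f),\qquad \mathsf F(\na f)=\frac{\na f}{\sqrt{1+|\na f|^2}} .
\end{equation}
We prescribe $(f,u,h)=(f_0,u_0,h_0)$ at $t=0$. The data are always assumed compatible:
\begin{equation}\label{ini}
\dv u_0^\pm=\dv h_0^\pm=0,\quad \ul u_0^+\cdot N_0=\ul u_0^-\cdot N_0,\quad \ul h_0^\pm\cdot N_0=0,\quad u^\pm_{0,3}=h^\pm_{0,3}=0\ \text{ on }\Gamma^\pm.
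\end{equation}

\subsection{Background and related works}
A vortex sheet is subject to the Kelvin--Helmholtz instability, and two mechanisms are known to suppress it. One is surface tension; see Ambrose--Masmoudi \cite{AM}, Cheng--Coutand--Shkoller \cite{CCS} and Shatah--Zeng \cite{SZ2,SZ3}. The other, found by Syrovatskij and Axford, is a strong tangential magnetic field. For $\sigma=0$, Coulombel--Morando--Secchi--Trebeschi \cite{CMST} obtained nonlinear a priori estimates, and Sun--Wang--Zhang \cite{SWZ} proved well-posedness under the Syrovatskij condition.

The problem \eqref{mhd}--\eqref{ini} with $\sigma>0$ was solved by Li--Li \cite{LL}. They combine the scheme of \cite{SWZ} with the paradifferential symmetrization of Alazard--Burq--Zuily \cite{ABZ}, which requires the subprincipal symbol of the Dirichlet--Neumann operator. Liu--Xin \cite{LX} gave a geometric proof in the manner of \cite{SZ3}. It allows interfaces that are not graphs and reaches lower regularity, but it is set in the spaces $H^{3k/2}$, $k\in\mathbb N$. J.~Zhang \cite{Z1,Z2} treated compressible sheets and their incompressible limit.

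The aim of this paper is to reach the results of \cite{LL} by more elementary means.

\subsection{Main results}
Throughout, $s\ge5$ is an integer. By a \emph{solution} on $[0,T]$ we mean $(f,u,h)$ with $\sup|f|<1$, $f\in L^\infty H^{s+\frac12}$ and $u^\pm,h^\pm\in L^\infty H^s(\Om_f^\pm)$, which satisfies \eqref{mhd}--\eqref{jump} for some $p^\pm\in L^1H^2(\Om_f^\pm)$.

\begin{theorem}\label{thm1}
Let $\sigma>0$, $f_0\in H^{s+1}(\T)$ and $u_0^\pm,h_0^\pm\in H^s(\Om_{f_0}^\pm)$, and let $|f_0|\le1-2c_0$ for some $c_0\in(0,\frac12)$. For some $T>0$ there is exactly one solution on $[0,T]$ with these data, and
\begin{itemize}
\item[1.] $f\in L^\infty(0,T;H^{s+1}(\T))$;
\item[2.] $u^\pm,h^\pm\in L^\infty(0,T;H^s(\Om_f^\pm))$;
\item[3.] $|f|\le1-c_0$.
\end{itemize}
\end{theorem}

To state the stability condition, let a prime denote the horizontal part of a vector, and set
\begin{equation}\label{wc}
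w=\tfrac12(\ul u^++\ul u^-)',\qquad v=\tfrac12(\ul u^+-\ul u^-)',\qquad c=\tfrac12\sum_\pm(\ul h^\pm)'\otimes(\ul h^\pm)'-v\otimes v .
\end{equation}
Let $\Lambda(t)$ be the minimum over $\T$ of the smaller eigenvalue of $c(t,\cdot)$. The Syrovatskij condition is $\Lambda>0$.

\begin{theorem}\label{thm2}
Take data as in Theorem \ref{thm1} with $\Lambda(0)\ge2c_0$, and fix any $\sigma_0>0$. There are $T,C>0$ such that for every $\sigma\in[0,\sigma_0]$ there is exactly one solution $(f^\sigma,u^\sigma,h^\sigma)$ on $[0,T]$, and on this interval
\begin{itemize}
\item[1.] $\|f^\sigma\|_{H^{s+\frac12}}+\sqrt\sigma\|f^\sigma\|_{H^{s+1}}+\|(u^\sigma,h^\sigma)\|_{H^s(\Om^\pm_{f^\sigma})}\le C$;
\item[2.] $|f^\sigma|\le1-c_0$ and $\Lambda\ge c_0$;
\item[3.] $\|f^\sigma-f^0\|_{H^{\frac72}}+\|(u^\sigma,h^\sigma)\circ\Psi_{f^\sigma}-(u^0,h^0)\circ\Psi_{f^0}\|_{H^3}\le C\sigma$,
\end{itemize}
where $\Psi_f$ is the flattening map \eqref{Psi}. By interpolation, the convergence as $\sigma\to0$ holds in $L^\infty(H^{r+\frac12}\times H^r)$ for every $r<s$.
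\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{LL}, where $s\ge6$ and no rate is stated. As in \cite{LL}, whose initial energy contains $\sigma\|f_0\|^2_{H^{s+1}}$, independence of $\sigma$ refers to bounded $\sigma$.
\end{remark}

From \cite{SWZ,LL} we keep the equation for the interface, the energy built on $\pa_t+w\cdot\na$, and contraction in a weak norm. From \cite{SZ1,SZ3,LX} we take the mean curvature as unknown. It solves a wave equation whose leading term is $\sigma A$, for an operator $A$ of order three. The proof is shortened in three places.

\emph{The energy.} Commuting $\langle\na\rangle^r$ with $A$ loses half a derivative. This is why \cite{LL} needs symbols, and why \cite{SZ1,LX} use integer powers of operators like $A$. We use all real powers of $A$. They commute with $A$ exactly, and the Heinz--Kato inequality shows that they behave well under transport. Only first commutators with vector fields are needed, and these come from one Rellich identity.

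\emph{The bulk.} In place of the vorticity and the current, we transport the Els\"asser fields modulo gradients, as in Weber's classical formula for the Euler equations (see \cite{Con}). No solvability conditions for a div-curl system and no equations for averages on the walls arise. At a fixed point the pressure is given by a formula.

\emph{The limit.} The iteration runs in a set that does not depend on $\sigma$, and it is Lipschitz in $\sigma$. So Theorem \ref{thm2} needs neither a second energy estimate nor a compactness argument.

Section 2 treats the flattening and the Dirichlet--Neumann operators. Section 3 derives the equations that we iterate, and Section 4 solves their linearizations. Theorem \ref{thm1} is proved in Section 5 and Theorem \ref{thm2} in Section 6. Section 7 comments on unequal densities. The textbook facts that we use are stated in the Appendix; no result of the papers cited above is assumed.

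\section{Reference domain and Dirichlet--Neumann operators}

We write $\|\cdot\|_r$ for the norm of $H^r(\T)$, $\langle\cdot,\cdot\rangle$ for the $L^2(\T)$ pairing and $\Pi$ for the mean value on $\T$. Norms on three-dimensional domains are written $\|\cdot\|_{H^k}$, and
\[
\|\alpha\|_{k,\curl}=\|\alpha\|_{H^k}+\|\curl\alpha\|_{H^k}.
\]
Repeated indices $i,j$ are summed over $1,2$. A vector field $X$ on $\T$ also denotes the operator $X\cdot\na$. The sign $\pm$ is dropped when both sides are treated alike. Bounds for operators are proved on smooth functions, and then extended by density and by interpolation in $r$.

Call $f\in H^{s+\frac12}(\T)$ \emph{admissible} if $|f|\le1-c_0$ and $\|f-f_0\|_3\le1$. In this section and in Lemma \ref{lem:Q}, all interfaces are admissible, and constants depend only on $s$, $c_0$ and a bound for their $H^{s+\frac12}$ norms. The same applies to the norms of isomorphisms and of their inverses.

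\subsection{The reference domain}
Let $\Om_*^+=\T\times(0,1)$ and $\Om_*^-=\T\times(-1,0)$. Following Lannes \cite{Lan}, put
\begin{equation}\label{Psi}
\cE\phi=(1-|y_3|)e^{-\lambda|y_3||\na|}\phi,\qquad \Psi=\Psi_f=(y',\,y_3+\cE f).
\end{equation}
Then $\|\cE\phi\|_{H^k}\le C\|\phi\|_{k-\frac12}$. The Poisson kernel is positive with mass one, so
\[
J:=\det D\Psi\ge1-\|f\|_{L^\infty}-C\lambda\|f\|_3\ge c_0/2
\]
once we fix $\lambda>0$ small in terms of $c_0$ and $\|f_0\|_3$. Thus $\Psi:\Om_*^\pm\to\Om_f^\pm$ is a diffeomorphism of class $H^{s+1}$, and $g\mapsto\hat g=g\circ\Psi$ preserves $H^k$ for $k\le s+1$. The matrix $a=J(D\Psi)^{-1}(D\Psi)^{-T}\in H^s$ is symmetric and uniformly positive.

To a vector field $z$ on $\Om_f^\pm$ we attach $m=(D\Psi)^T\hat z$. If $z=\na\Phi$ then $m=\na\hat\Phi$. In general
\[
\dv(am)=J\,\widehat{\dv z},\qquad (am)_3=\ul z\cdot N\ \text{ on }\{y_3=0\},\qquad (am)_3=z_3\ \text{ on }\Gamma^\pm .
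\]

\begin{lemma}\label{lem:proj}
Let $0\le k\le s$, $\alpha,F\in H^k(\Om_*^\pm)$, $\theta\in H^{k-\frac12}$ and $\Pi\theta=0$. There is a unique $m\in L^2$ such that $\alpha-m$ is the gradient of a function on $\Om_*^\pm$ and
\[
\dv(am+F)=0,\qquad (am+F)_3=\theta\ \text{ on }\{y_3=0\},\qquad (am+F)_3=0\ \text{ on }\Gamma^\pm .
\]
It satisfies
\begin{equation}\label{proj1}
\|m\|_{H^k}\le C\big(\|\alpha\|_{H^k}+\|F\|_{H^k}+\|\theta\|_{k-\frac12}\big).
\end{equation}
If $k\ge2$, it is enough that $\alpha,\curl\alpha\in H^{k-1}$, and
\begin{equation}\label{proj2}
\|m\|_{H^k}\le C\big(\|\alpha\|_{k-1,\curl}+\|F\|_{H^k}+\|\theta\|_{k-\frac12}\big).
\end{equation}
\end{lemma}

\begin{proof}
Existence, uniqueness and \eqref{proj1} restate the conormal case of Lemma \ref{lem:ell}. In the situation of \eqref{proj2}, they give $m\in H^{k-1}$. For $i=1,2$ we have $\pa_im=\na m_i+\curl\alpha\times e_i$. Hence $\pa_im$ solves the same problem with data $(\curl\alpha\times e_i,\ \pa_iF+(\pa_ia)m,\ \pa_i\theta)$, and \eqref{proj1} bounds it in $H^{k-1}$. Finally $\curl m=\curl\alpha$ gives $\pa_3m_1$ and $\pa_3m_2$, and the divergence equation gives $\pa_3m_3$.
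\end{proof}

\subsection{The Dirichlet--Neumann operators}
Given $\phi$ on $\T$, let $\Phi^\pm$ be harmonic in $\Om_f^\pm$, with $\ul\Phi^\pm=\phi$ and $\pa_3\Phi^\pm=0$ on $\Gamma^\pm$. Set
\[
\cG^\pm\phi=N\cdot\ul{\na\Phi}^\pm,\qquad \cN^\pm=\mp\cG^\pm+\Pi .
\]
The term $\Pi$ only serves to make $\cN^\pm$ invertible. In comparisons, the subscripts $1,2$ refer to two interfaces $f_1,f_2$.

\begin{lemma}\label{lem:DN}
The operators $\cN=\cN^\pm$ are symmetric, $\langle\cN\phi,\phi\rangle\simeq\|\phi\|_{\frac12}^2$, and:
\begin{itemize}
\item[1.] $\cN:H^r\to H^{r-1}$ is an isomorphism for $\frac12\le r\le s+\frac12$;
\item[2.] $\|(\cN_1-\cN_2)\phi\|_{r-1}\le C\|f_1-f_2\|_{n-\frac12}\|\phi\|_r$ for integers $4\le n\le s$ and $\frac12\le r\le n-\frac12$;
\item[3.] $\|[X,\cN]\phi\|_{r-1}\le C\|X\|_{s-\frac12}\|\phi\|_r$ for $\frac12\le r\le s-\frac12$;
\item[4.] $\cN^+-\cN^-$ is bounded on $H^r$ for $0\le r\le s-\frac12$.
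\end{itemize}
\end{lemma}

\begin{proof}
Symmetry and coercivity follow from Green's formula. The two cases of Lemma \ref{lem:ell} bound $\cN$ and its inverse, which is 1. For 2, apply Lemma \ref{lem:ell} to $\hat\Phi_1-\hat\Phi_2$, with $a=a_1$, zero Dirichlet data and $F=(a_1-a_2)\na\hat\Phi_2$. The flux is $(\cG_1-\cG_2)\phi$, and $\|a_1-a_2\|_{H^{n-1}}\le C\|f_1-f_2\|_{n-\frac12}$.

Both 3 and 4 come from a Rellich identity. Given $\zeta\in H^{s-\frac12}(\T;\mathbb R^3)$, define $Z\in H^s(\Om_f^\pm)$ by $\hat Z=\cE\zeta$. Since $\Phi$ is harmonic,
\[
V:=\curl(\na\Phi\times Z)=\na\Theta+F,\qquad \Theta=Z\cdot\na\Phi,\qquad F=(\dv Z-DZ-DZ^T)\na\Phi .
\]
The field $V$ is divergence free. By Stokes' formula, $V_3=0$ on the wall, where $Z=0$, and
\[
\ul V\cdot N=\dv\big(\zeta'\,\cG\phi-(\zeta\cdot N)\ul{\na\Phi}'\big).
\]
Apply Lemma \ref{lem:ell}, after flattening, to $\Theta$ minus the harmonic extension of $\ul\Theta$. For $0\le k\le s-1$ it bounds $\ul V\cdot N-\cG\ul\Theta$ in $H^{k-\frac12}$ by $C\|F\|_{H^k}\le C\|\zeta\|_{s-\frac12}\|\phi\|_{k+\frac12}$. So for $\frac12\le r\le s-\frac12$,
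\begin{equation}\label{rellich}
\big\|\cG(\zeta\cdot\ul{\na\Phi})-\dv\big(\zeta'\,\cG\phi-(\zeta\cdot N)\ul{\na\Phi}'\big)\big\|_{r-1}\le C\|\zeta\|_{s-\frac12}\|\phi\|_r .
\end{equation}

For the tangent field $\zeta=(X,Xf)$, the expression in \eqref{rellich} is $\cG X\phi-X\cG\phi-(\dv X)\cG\phi$. This proves 3.

Next take $\zeta=\gamma N$, where $\gamma=|N|^{-2}$. Since $\ul{\na\Phi}'=\na\phi-\gamma(\cG\phi+\na f\cdot\na\phi)\na f$, the expression in \eqref{rellich} is
\[
\cG\gamma\cG\phi+\dv\big((I-\gamma\na f\otimes\na f)\na\phi\big).
\]
Its second term is the same on both sides of the interface. Put $B_\pm=\gamma^{1/2}\cN^\pm\gamma^{1/2}$. By subtraction, $R=B_+^2-B_-^2$ is bounded from $H^r$ to $H^{r-1}$ for $\frac12\le r\le s-\frac12$. By 1, the $B_\pm$ are positive self-adjoint operators in $L^2$ with domain $H^1$. The case $r=\frac12$ gives
\[
\|B_+\phi\|_0^2\le\|B_-\phi\|_0^2+C\langle B_-\phi,\phi\rangle\le\|(B_-+C)\phi\|_0^2 .
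\]
Lemma \ref{lem:HK} with exponent $\frac12$ yields $B_+\le B_-+C$, and likewise $B_-\le B_++C$. Hence $B=B_+-B_-$ is bounded on $L^2$. The identity
\[
B=B_+^{-1}(R-BB_-)
\]
shows that if $B$ is bounded on $H^{r-1}$ and $1\le r\le s-\frac12$, then it is bounded on $H^r$. This gives $r=1$, then $0\le r\le1$ by interpolation, and then all of 4.
\end{proof}

\begin{remark}
The statements of Lemma \ref{lem:DN} are known; see \cite[Section 3]{SWZ} for paradifferential proofs. Comparing $\cN$ with the boundary Laplacian through its square goes back to H\"ormander (see \cite{GKLP}), and is also done in the appendix of \cite{SZ1}.
\end{remark}

\subsection{The capillary operator}
Let $K^0=-\dv(D\mathsf F(\na f)\na\,\cdot\,)$ be the linearization of $-H$ at $f$, and put
\begin{gather*}
K=K^0+\Pi,\qquad W=\big((\cN^+)^{-1}+(\cN^-)^{-1}\big)^{-1},\qquad A=KW,\\
\cD=(\cN^+)^{-1}-(\cN^-)^{-1}.
\end{gather*}
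All these operators preserve the constants and the functions of mean zero.

\begin{lemma}\label{lem:A}
The operator $W$ has all the properties listed for $\cN$ in Lemma \ref{lem:DN}, up to and including item 3. Moreover:
\begin{itemize}
\item[1.] $W\cD$ is bounded from $H^{r-1}$ to $H^r$ for $\frac12\le r\le s-\frac12$;
\item[2.] $A:H^{r+3}\to H^r$ is an isomorphism for $\frac12\le r\le s-\frac52$;
\item[3.] $\|(A_1-A_2)\phi\|_r\le C\|f_1-f_2\|_{n-\frac12}\|\phi\|_{r+3}$ for integers $4\le n\le s$ and $\frac12\le r\le n-\frac72$;
\item[4.] $\|[X,A]\phi\|_r\le C\|X\|_{s-\frac12}\|\phi\|_{r+3}$ for $\frac12\le r\le s-\frac72$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:DN}, $\cD=(\cN^+)^{-1}(\cN^--\cN^+)(\cN^-)^{-1}$ maps $H^{r-2}$ to $H^r$ for $\frac32\le r\le s+\frac12$. The operator $(\cN^+)^{-1}+(\cN^-)^{-1}$ is symmetric and coercive on $H^{-\frac12}$, so $W:H^{\frac12}\to H^{-\frac12}$ is a symmetric coercive isomorphism. The identity $2W\phi=\cN^+(\phi+\cD W\phi)$ then shows, one derivative at a time, that $W:H^r\to H^{r-1}$ is an isomorphism up to $r=s+\frac12$. This also gives 1. The other two properties of $W$ follow from
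\begin{align*}
W_1-W_2&=\sum_\pm W_1(\cN_1^\pm)^{-1}(\cN^\pm_1-\cN^\pm_2)(\cN_2^\pm)^{-1}W_2,\\
[X,W]&=\sum_\pm W(\cN^\pm)^{-1}[X,\cN^\pm](\cN^\pm)^{-1}W .
\end{align*}
Item 2 follows from Lemma \ref{lem:K}. For 3 and 4, note that $K_1-K_2$ and $[X,K^0]$ are differential operators of order two. Their coefficients are bounded in $H^{n-\frac52}$ by $C\|f_1-f_2\|_{n-\frac12}$ and in $H^{s-\frac52}$ by $C\|X\|_{s-\frac12}$, respectively.
\end{proof}

\section{Reformulation of the problem}

\subsection{Els\"asser variables}
Let $z=u+h$ and $z^*=u-h$. A star on any object means that $z$ and $z^*$ are exchanged in its definition. The system \eqref{mhd}--\eqref{kin} consists of the constraints
\begin{equation}\label{con}
\dv z=\dv z^*=0,\qquad \ul z\cdot N=\ul z^*\cdot N=\pa_tf,\qquad z_3=z_3^*=0\ \text{ on }\Gamma^\pm,
\end{equation}
and the equations
\begin{equation}\label{els}
\pa_tz+z^*\cdot\na z+\na p=0,\qquad \pa_tz^*+z\cdot\na z^*+\na p=0 .
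\end{equation}
Assume \eqref{con} and just the first equation in \eqref{els}. The derivative $\pa_t+z^*\cdot\na$ is tangent to the moving interface, so we may apply it to the relation $z_3=\pa_tf+z_i\pa_if$. We find that $p$ solves
\begin{equation}\label{neu}
-\Delta p=\tr(DzDz^*),\qquad -N\cdot\ul{\na p}=\pa_t^2f+\ell,\qquad \pa_3p=0\ \text{ on }\Gamma^\pm,
\end{equation}
where
\[
\ell=(\ul z_i+\ul z_i^*)\pa_i\pa_tf+\ul z_i\ul z_j^*\pa_i\pa_jf .
\]
The data of this Neumann problem do not change when $z$ and $z^*$ are exchanged.

\subsection{Evolution of the mean curvature}
The following definitions make sense for any admissible $f$ with $\pa_tf\in H^{s-\frac12}$ and any $z,z^*\in H^s$. With $w,c$ as in \eqref{wc}, let
\[
b=w\otimes w-c,\qquad \cL=\pa_t^2+2w_i\pa_i\pa_t+b_{ij}\pa_i\pa_j ,
\]
so that $\cL f=\pa_t^2f+\frac12(\ell^++\ell^-)$. Let $q^\pm$ solve
\[
-\Delta q=\tr(DzDz^*),\qquad \ul q=0,\qquad \pa_3q=0\ \text{ on }\Gamma^\pm,
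\]
and put
\[
g^\pm=\ell^\pm+N\cdot\ul{\na q}^\pm,\qquad \cR=-\tfrac12N\cdot(\ul{\na q}^++\ul{\na q}^-)-\tfrac12W\cD(g^+-g^-).
\]

Let $\kappa=-H(f)$ and $\cB(\phi,\psi)=-\dv\big(D^2\mathsf F(\na f)(\na\phi,\na\psi)\big)$. For $\pa,\pa'\in\{\pa_t,\pa_1,\pa_2\}$ the chain rule gives
\begin{equation}\label{chain}
\pa\kappa=K^0\pa f,\qquad \pa\pa'\kappa=K^0\pa\pa'f+\cB(\pa f,\pa'f).
\end{equation}
Hence $\cL\kappa=K^0\cL f+\cR_1$, where
\begin{align*}
\cR_1={}&\cB(\pa_tf,\pa_tf)+2w_i\cB(\pa_tf,\pa_if)+b_{ij}\cB(\pa_if,\pa_jf)\\
&+2[w_i,K^0]\pa_i\pa_tf+[b_{ij},K^0]\pa_i\pa_jf .
\end{align*}
This is a polynomial in the spatial derivatives of order at most two of $w,b,\pa_tf,\na f$, with coefficients smooth in $\na f$. Finally set
\[
\fg=K^0\cR+\cR_1 .
\]
Lemma \ref{lem:ell} gives $q\in H^{s+1}$. So $g^\pm\in H^{s-\frac32}$, and $\cR\in H^{s-\frac12}$ by Lemma \ref{lem:A}. Therefore
\begin{equation}\label{gest}
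\|\fg\|_{s-\frac52}\le C\big(\|f\|_{s+\frac12},\|\pa_tf\|_{s-\frac12},\|(z,z^*)\|_{H^s}\big).
\end{equation}

\begin{lemma}\label{lem:curv}
Suppose that $f\in L^\infty H^{s+\frac12}$ is admissible, that $z,z^*\in L^\infty H^s$ and $p\in L^1H^2$ satisfy \eqref{con}--\eqref{els}, and that $[p]\in L^\infty H^{s-\frac32}$. Then
\begin{equation}\label{curv}
\cL\kappa=\fg+A(1-\Pi)[p].
\end{equation}
\end{lemma}

\begin{proof}
The function $p-q$ is the harmonic extension of $\ul p$. So \eqref{neu} gives $\pa_t^2f+g^\pm=-\cG^\pm\ul p^\pm$, that is,
\[
(\cN^\pm)^{-1}(\pa_t^2f+g^\pm)=\pm(1-\Pi)\ul p^\pm .
\]
Add the two identities and apply $W$. Since
\[
\sum_\pm(\cN^\pm)^{-1}g^\pm=\tfrac12W^{-1}(g^++g^-)+\tfrac12\cD(g^+-g^-),
\]
we obtain $\cL f=\cR+W(1-\Pi)[p]$. In particular $\pa_t^2f\in L^\infty H^{s-\frac52}$. Now apply $K^0$.
\end{proof}

Thus the jump condition $[p]=-\sigma\kappa$ leads to the equation $\cL\kappa+\sigma A\kappa=\fg$.

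\subsection{Weber's formula}
On $\Om_*^\pm$ let
\[
m=(D\Psi)^T\hat z,\qquad U^*=(D\Psi)^{-1}(\hat z^*-\pa_t\Psi),\qquad \cS=\sum_{k=1}^3\hat z_k\na\hat z_k^* .
\]
Under \eqref{con}, the field $U^*$ is tangent to $\pa\Om_*^\pm$. Define $D_t^*=\pa_t+U^*\cdot\na$ and
\begin{equation}\label{T}
\cT\alpha=D_t^*\alpha+(DU^*)^T\alpha=\pa_t\alpha+\curl\alpha\times U^*+\na(U^*\cdot\alpha).
\end{equation}
For scalar functions we have $\cT(\chi\na\varphi)=(D_t^*\chi)\na\varphi+\chi\na D_t^*\varphi$. Also $m=\sum_k\hat z_k\na\Psi_k$ and $D_t^*\Psi=\hat z^*$. Hence, whenever $D_t^*\varphi=\hat p$,
\begin{equation}\label{weber}
\cT(m+\na\varphi)=\cS+(D\Psi)^T\big(\pa_tz+z^*\cdot\na z+\na p\big)\circ\Psi .
\end{equation}
So the first equation in \eqref{els} says that $m$ differs by a gradient from a solution of $\cT\alpha=\cS$. Taking the curl of $\cS$ costs no derivative:
\begin{equation}\label{curlS}
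\curl\cS=\sum_{k=1}^3\na\hat z_k\times\na\hat z_k^* .
\end{equation}

\section{Energy estimates for the linearized system}

\subsection{Norms adapted to the capillary operator}
Give $H^{\frac12}$ the inner product $\langle W\phi,\psi\rangle$. The operator $A$ is a bijection from $H^{\frac72}$ to this space, and $\langle WA\phi,\psi\rangle=\langle KW\phi,W\psi\rangle$ is symmetric and positive. So $A$ is positive and self-adjoint, and we may define
\[
Q_r(\phi,\psi)=\big\langle WA^{\frac{2r-1}6}\phi,\,A^{\frac{2r-1}6}\psi\big\rangle,\qquad Q_r(\phi)=Q_r(\phi,\phi).
\]
The spectral theorem gives, for $\phi,\psi$ in the relevant domains,
\begin{equation}\label{shift}
Q_{r+\frac32}(\phi,\psi)=Q_r(A\phi,\psi),\qquad Q_{r+3}(\phi,\psi)=Q_r(A\phi,A\psi).
\end{equation}

\begin{lemma}\label{lem:Q}
For $\frac12\le r\le s-\frac12$, the form $Q_r$ has domain $H^r$, and
\begin{gather}
Q_r(\phi)\simeq\|\phi\|_r^2,\label{Q1}\\
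|Q_r^{f_1}(\phi)-Q_r^{f_2}(\phi)|\le C\|f_1-f_2\|_{s-\frac12}\|\phi\|_r^2,\label{Q2}\\
|Q_r(X\phi,\psi)+Q_r(\phi,X\psi)|\le C\|X\|_{s-\frac12}\|\phi\|_r\|\psi\|_r\qquad(\phi,\psi\in H^{r+1}).\label{Q3}
\end{gather}
\end{lemma}

\begin{proof}
By polarization and density it suffices to prove \eqref{Q3} with $\psi=\phi$, and with $\phi$ and $X$ smooth.

\emph{Step 1: $r=\frac12$.} Use Lemma \ref{lem:A} and the identity
\[
2\langle WX\phi,\phi\rangle=-\big\langle[X,W]\phi+(\dv X)W\phi,\phi\big\rangle .
\]

\emph{Step 2: from $r$ to $r+3$, when $r\le s-\frac72$.} We have $Q_{r+3}(\phi)=Q_r(A\phi)$, $A\phi\in H^{r+1}$ for smooth $\phi$, and
\[
Q_{r+3}(X\phi,\phi)=Q_r(XA\phi,A\phi)-Q_r([X,A]\phi,A\phi).
\]
Items 2, 3 and 4 of Lemma \ref{lem:A} give \eqref{Q1}, \eqref{Q2} and \eqref{Q3}, respectively. In particular the lemma holds for $r=\frac72$.

\emph{Step 3: $\frac12<r<\frac72$.} We apply Lemma \ref{lem:HK} three times. Comparing $A$ with $\langle\na\rangle^3$, in both directions, gives the domain and \eqref{Q1}. Next, the inequality
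\[
Q_r^{f_1}\le\big(1+C\|f_1-f_2\|_{s-\frac12}\big)Q_r^{f_2}
\]
holds at $r=\frac12$ and $r=\frac72$, hence in between. Exchanging $f_1$ and $f_2$, we get \eqref{Q2}. Finally, let $e^{\tau X}$ denote composition with the flow of $X$. At the two endpoints, \eqref{Q3} and Gronwall's lemma give
\[
Q_r(e^{\tau X}\phi)\le\exp\big(C\|X\|_{s-\frac12}|\tau|\big)Q_r(\phi),\qquad\tau\in\mathbb R .
\]
This too persists in between. Differentiating at $\tau=0$ from the right and from the left gives \eqref{Q3}.

Step 2 now covers the remaining values of $r$.
\end{proof}

\subsection{The linearized curvature equation}
From now on we are in one of two cases.
\begin{itemize}
\item[] \emph{Case I.} $\sigma>0$ is fixed.
\item[] \emph{Case II.} $\Lambda(0)\ge2c_0$ and $0\le\sigma\le\sigma_0$.
\end{itemize}
We write $C_0$ for constants that depend only on $s$, $c_0$, the initial data, and $\sigma$ in Case I or $\sigma_0$ in Case II. All other constants may depend on these quantities as well.

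Let $f,w,c$ be given on $[0,T]$, with $f$ admissible. Assume that at $t=0$ they take the values determined by the initial data, and that
\begin{equation}\label{L}
\|f\|_{s+\frac12}+\|(\pa_tf,w,c)\|_{s-\frac12}+\|(\pa_tw,\pa_tc)\|_{s-\frac52}\le L .
\end{equation}
We consider the equation
\begin{equation}\label{lin}
\cL\phi+\sigma A\phi=G
\end{equation}
and the norms $\tn{\phi}_r=\|\pa_t\phi\|_r+\|\phi\|_{r+1}+\sqrt\sigma\|\phi\|_{r+\frac32}$.

\begin{proposition}\label{prop:lin}
Let $T$ be small in terms of $L$. If $G\in L^\infty H^{s-\frac52}$, then for any Cauchy data with $\tn{\phi(0)}_{s-\frac52}<\infty$, equation \eqref{lin} has a solution such that
\begin{equation}\label{linest}
\sup_{[0,T]}\tn{\phi}_r\le C_0\Big(\tn{\phi(0)}_r+\int_0^T\|G\|_r\,dt\Big)
\end{equation}
with $r=s-\frac52$. If $G\in L^\infty H^{\frac12}$, then every solution with $(\phi,\pa_t\phi)\in L^\infty(H^{s-\frac32}\times H^{s-\frac52})$ satisfies \eqref{linest} with $r=\frac12$. In particular, such solutions are unique.
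\end{proposition}

\begin{proof}
Let $r\in\{\frac12,s-\frac52\}$. Constants $C$ may depend on $L$.

\emph{Step 1: a first order system.} Choose $\mu\ge0$ with $c(0)+\mu I\ge2c_0I$, taking $\mu=0$ in Case II. For small $T$ we have $c+\mu I\ge c_0I$. Let $Y_1,Y_2$ be the columns of $(c+\mu I)^{1/2}$, let $Y_3=\sqrt\mu\,e_1$ and $Y_4=\sqrt\mu\,e_2$, and let $(\epsilon_k)=(1,1,-1,-1)$. Then $c=\sum_k\epsilon_kY_k\otimes Y_k$, and the $Y_k$ obey the same kind of bounds as $c$. With $X=w\cdot\na$,
\[
\cL=(\pa_t+X)^2-\sum_{k=1}^4\epsilon_kY_k^2-Y_0,
\]
where $Y_0$ is a vector field bounded in $H^{s-\frac52}$. For $\eta=(\pa_t+X)\phi$ and $\xi=(\phi,\eta)$, equation \eqref{lin} becomes $\pa_t\xi=\cA\xi+(0,G)$, where
\[
\cA\xi=-X\xi+\Big(\eta,\ \sum_{k=1}^4\epsilon_kY_k^2\phi+Y_0\phi-\sigma A\phi\Big).
\]
Put $\cH^\rho=H^{\rho+\frac32}\times H^\rho$. By Lemma \ref{lem:A}, $\cA$ is bounded from $\cH^{r+\frac32}$ to $\cH^r$.

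\emph{Step 2: the energy.} Let $|\xi|^2=\|\eta\|_r^2+\|\phi\|_{r+1}^2+\sigma\|\phi\|_{r+\frac32}^2$. For small $T$, $|\xi|$ and $\tn{\phi}_r$ are equivalent up to a factor $C_0$, since $\|w-w(0)\|_{s-\frac52}\le LT$. Define the quadratic form
\[
E_t(\xi)=Q_r(\eta)+\sigma Q_{r+\frac32}(\phi)+\sum_{k=1}^4\epsilon_kQ_r(Y_k\phi)+\nu Q_r(\phi).
\]
At $t=0$, the terms $k=1,2$ control $\|\na\phi\|_r^2$, because $(c+\mu I)^{-1/2}$ is a multiplier on $H^r$. In Case II the terms $k=3,4$ vanish, and we take $\nu=1$. In Case I we interpolate, and choose $\nu$ so large that at $t=0$
\[
Q_r(Y_3\phi)+Q_r(Y_4\phi)\le\tfrac\sigma2Q_{r+\frac32}(\phi)+(\nu-1)Q_r(\phi).
\]
In both cases $E_0(\xi)\simeq|\xi|^2$ with constants $C_0$. By \eqref{Q2} and \eqref{L},
\begin{equation}\label{E1}
|E_t(\xi)-E_{t'}(\xi)|\le C|t-t'|\,|\xi|^2 .
\end{equation}
Hence $C_0^{-1}|\xi|^2\le E_t(\xi)\le C_0|\xi|^2$ on $[0,T]$, if $T$ is small.

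Let $P$ be one of $X,\pa_1,\pa_2$. The commutators $[P,Y_k]$ are vector fields bounded in $H^{s-\frac32}$. So \eqref{Q3} gives, for the bilinear form of $E_t$,
\begin{equation}\label{E2}
|E_t(P\xi,\tilde\xi)+E_t(\xi,P\tilde\xi)|\le C|\xi|\,|\tilde\xi|,\qquad \xi,\tilde\xi\in\cH^{r+1}.
\end{equation}
Now let $\xi\in\cH^{r+\frac32}$. In $E_t(\cA\xi,\xi)$, the capillary terms $\sigma Q_{r+\frac32}(\eta,\phi)$ and $-\sigma Q_r(A\phi,\eta)$ cancel exactly, by \eqref{shift}. What remains is
\begin{align*}
E_t(\cA\xi,\xi)={}&-E_t(X\xi,\xi)+\sum_{k=1}^4\epsilon_k\big(Q_r(Y_k^2\phi,\eta)+Q_r(Y_k\phi,Y_k\eta)\big)\\
&+Q_r(Y_0\phi,\eta)+\nu Q_r(\eta,\phi).
\end{align*}
We bound the first term by \eqref{E2} and the sum by \eqref{Q3}, and obtain
\begin{equation}\label{E3}
|E_t(\cA\xi,\xi)|\le C|\xi|^2 .
\end{equation}

\emph{Step 3: the estimate for $r=\frac12$.} Since $s\ge5$, a solution in the stated class has $\xi\in L^\infty\cH^2$ and $\pa_t\xi\in L^\infty\cH^{\frac12}$. So $E=E_t(\xi(t))$ is absolutely continuous, and \eqref{E1} and \eqref{E3} give
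\begin{equation}\label{E4}
\tfrac d{dt}E\le CE+C_0\|G\|_rE^{1/2}.
\end{equation}
This implies \eqref{linest} when $CT\le1$.

\emph{Step 4: existence.} Let $r=s-\frac52$ and $0<\varepsilon<1$. Consider $\pa_t\xi=\varepsilon\Delta\xi+\cA\xi+(0,G)$, with initial value $e^{\varepsilon\Delta}\xi(0)$. The operator $\cA$ loses $\frac32<2$ derivatives. So Duhamel's formula and maximal regularity for the heat equation give a solution in $L^2(0,T;\cH^{r+2})\cap H^1(0,T;\cH^r)$. By \eqref{E2},
\[
E_t(\Delta\xi,\xi)\le\sum_{i=1}^2\big(-E_t(\pa_i\xi)+C|\pa_i\xi|\,|\xi|\big)\le C|\xi|^2 .
\]
Thus \eqref{E4} holds uniformly in $\varepsilon$. A weak-$*$ limit as $\varepsilon\to0$ solves the linear problem and satisfies \eqref{linest}.
\end{proof}

\subsection{The linearized bulk equation}
Let $U^*$ be bounded in $H^s$ and tangent to $\pa\Om_*^\pm$. If $\cT\alpha=F$, then by \eqref{T} the field $\beta=\curl\alpha$ solves
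\[
D_t^*\beta+(\dv U^*-DU^*)\beta=\curl F .
\]
Apply Lemma \ref{lem:tr} to both equations. We find that $\cT\alpha=F$ is uniquely solvable and that, for $1\le k\le s-1$,
\begin{equation}\label{trest}
\|\alpha(t)\|_{k,\curl}\le e^{Ct}\Big(\|\alpha(0)\|_{k,\curl}+\int_0^t\|F\|_{k,\curl}\,dt'\Big),
\end{equation}
where $C$ depends only on the bound for $U^*$.

\section{Construction and contraction of the iteration map}

Let $\kappa_0=-H(f_0)$ and $\kappa_1=K_{f_0}(\ul u_0\cdot N_0)$. Both have mean zero, the second by \eqref{ini}. Let $\alpha_0=(D\Psi_{f_0})^T\hat z_0$. Below, $\alpha$ stands for the four fields $\alpha^\pm,\alpha^{*\pm}$, and we display only the unstarred equations.

\begin{definition}
The set $\cX=\cX(T,M_1,M_2)$ consists of the pairs $(\kappa,\alpha)$ on $[0,T]$ with $\Pi\kappa=0$, $(\kappa,\pa_t\kappa,\alpha)(0)=(\kappa_0,\kappa_1,\alpha_0)$, and
\begin{gather*}
\|\kappa\|_{s-\frac32}+\|\pa_t\kappa\|_{s-\frac52}+\|\alpha\|_{s-1,\curl}\le M_1,\\
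\|\pa_t^2\kappa\|_{s-\frac92}+\|\pa_t\alpha\|_{H^{s-2}}\le M_2 .
\end{gather*}
Writing $\delta$ for the difference of two elements, we give $\cX$ the distance
\[
d=\sup_{[0,T]}\big(\|\delta\kappa\|_{\frac32}+\|\pa_t\delta\kappa\|_{\frac12}+\|\delta\alpha\|_{2,\curl}\big).
\]
\end{definition}

This metric space is complete by weak-$*$ compactness. It is not empty when $M_1,M_2\ge C_0$: take $\alpha=\alpha_0$, and let $\kappa$ solve $\pa_t^2\kappa=(\Delta-1)\kappa$.

\subsection{Recovering the interface and the fields}
The map $f\mapsto-H(f)$ is smooth from $\{f\in H^{s-\frac12}:\Pi f=\Pi f_0\}$ to the functions of mean zero in $H^{s-\frac52}$. Its derivative $K$ is invertible by Lemma \ref{lem:K}. So it maps a neighbourhood $\mathcal U$ of $f_0$ diffeomorphically onto a ball around $\kappa_0$, of radius $\delta_0$ say. We may assume that $|f|\le1-c_0$ and $\|f-f_0\|_{s-\frac12}\le1$ on $\mathcal U$.

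Let $TM_1<\delta_0$ and $(\kappa,\alpha)\in\cX$. There is a unique $f(t)\in\mathcal U$ with $-H(f)=\kappa$. By \eqref{chain},
\[
K\pa_if=\pa_i\kappa,\qquad K\pa_tf=\pa_t\kappa,\qquad K\pa_t^2f=\pa_t^2\kappa-\cB(\pa_tf,\pa_tf).
\]
Lemma \ref{lem:K} with $\rho=s-\frac32$ gives
\begin{equation}\label{fest}
\|f\|_{s+\frac12}+\|\pa_tf\|_{s-\frac12}\le C(M_1),\qquad \|\pa_t^2f\|_{s-\frac52}\le C(M_1,M_2).
\end{equation}
In particular $f$ is admissible. The same lemma with $\rho=s-\frac12$ then gives
\begin{equation}\label{top}
\|f\|_{s+1}\le C(M_1)\big(1+\|\kappa\|_{s-1}\big).
\end{equation}

Next let $m$ be given by Lemma \ref{lem:proj} with data $\alpha$, $F=0$ and $\theta=\pa_tf$. Define $z$ by $\hat z=(D\Psi)^{-T}m$, and define $z^*$ in the same way from $\alpha^*$. Then \eqref{con} holds, and $z,z^*$ take the prescribed initial values. We form $w,c,\fg,U^*,\cS$ as in Section 3. By \eqref{proj2}, \eqref{gest} and \eqref{curlS},
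\begin{equation}\label{zest}
\|(\hat z,U^*)\|_{H^s}+\|(w,c)\|_{s-\frac12}+\|\fg\|_{s-\frac52}+\|\cS\|_{s-1,\curl}\le C(M_1).
\end{equation}
The difference $m(t)-m(t')$ solves the problem of Lemma \ref{lem:proj} at time $t$, with the differences of $\alpha$ and of $\pa_tf$ as data and with $F=(a(t)-a(t'))m(t')$. So \eqref{proj1} with $k=s-2$ gives $\|\pa_t\hat z\|_{H^{s-2}}\le C(M_1,M_2)$. Hence \eqref{L} holds with $L=C(M_1,M_2)$.

\subsection{Defining the iteration map}
Using Proposition \ref{prop:lin} and \eqref{trest}, solve
\[
\cL\phi+\sigma A\phi=\fg,\qquad \cT\bar\alpha=\cS,\qquad (\phi,\pa_t\phi,\bar\alpha)(0)=(\kappa_0,\kappa_1,\alpha_0).
\]
Put $\bar\kappa=(1-\Pi)\phi$ and $\cF_\sigma(\kappa,\alpha)=(\bar\kappa,\bar\alpha)$.

\begin{proposition}\label{prop:into}
Let $M_1$ be large, let $M_2$ be large in terms of $M_1$, and let $T$ be small in terms of both. Then $\cF_\sigma$ maps $\cX$ into itself, and $\tn{\phi}_{s-\frac52}\le M_1$. In Case II these choices do not depend on $\sigma$.
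\end{proposition}

\begin{proof}
By \eqref{linest}, \eqref{trest} and \eqref{zest},
\[
\tn{\phi}_{s-\frac52}+\|\bar\alpha\|_{s-1,\curl}\le C_0e^{C(M_1)T}\big(1+TC(M_1)\big).
\]
This is at most $M_1$ if $M_1\ge4C_0$ and $T$ is small. The coefficients of $\cL$, $A$ and $\cT$ are controlled by $M_1$ alone. So the two equations give $\|\pa_t^2\phi\|_{s-\frac92}+\|\pa_t\bar\alpha\|_{H^{s-2}}\le C(M_1)$, and we take $M_2$ at least this large.
\end{proof}

\subsection{Contraction of the iteration map}
\begin{proposition}\label{prop:con}
In the setting of Proposition \ref{prop:into}, let $x_1,x_2\in\cX$. Let $\sigma_1=\sigma_2=\sigma$ in Case I, and $\sigma_1,\sigma_2\in[0,\sigma_0]$ in Case II. Then
\begin{equation}\label{contr}
d(\cF_{\sigma_1}x_1,\cF_{\sigma_2}x_2)\le C(M_1,M_2)\,T\big(d(x_1,x_2)+|\sigma_1-\sigma_2|\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $d=d(x_1,x_2)$, and let $\delta$ denote the difference of the objects built from $x_1$ and $x_2$. We have
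\[
\Big(\int_0^1K_{f_2+\tau\delta f}\,d\tau\Big)\delta f=\delta\kappa,\qquad K_1\pa_t\delta f=\pa_t\delta\kappa-(\delta K)\pa_tf_2 .
\]
Lemma \ref{lem:K} bounds $\|\delta f\|_{\frac72}$ and $\|\pa_t\delta f\|_{\frac52}$ by $Cd$. Hence $\delta D\Psi$, $\delta\pa_t\Psi$ and $\delta a$ are $O(d)$ in $H^3$. Apply \eqref{proj2} to $\delta m$, with $k=3$ and $F=(\delta a)m_2$. With \eqref{curlS}, we arrive at
\begin{equation}\label{diff}
\|\delta f\|_{\frac72}+\|(\pa_t\delta f,\delta w,\delta b)\|_{\frac52}+\|(\delta\hat z,\delta U^*)\|_{H^3}+\|\delta\cS\|_{2,\curl}\le Cd .
\end{equation}

We claim that $\|\delta\fg\|_{\frac12}\le Cd$. The function $\hat q$ solves $\dv(a\na\hat q)=-J\tr(DzDz^*)\circ\Psi$, and the difference of the right-hand sides is $O(d)$ in $H^2$. Lemma \ref{lem:ell} with $k=3$ and $F=(\delta a)\na\hat q_2$ gives $\|\delta(N\cdot\ul{\na q})\|_{\frac52}\le Cd$. So $\|\delta g^\pm\|_{\frac32}\le Cd$. For $g=g^+-g^-$, write
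\[
\delta(W\cD g)=W_1\cD_1\delta g+\delta(W\cD)g_2,\qquad W\cD=2W(\cN^+)^{-1}-1 .
\]
The first term is $O(d)$ in $H^{\frac52}$ by item 1 of Lemma \ref{lem:A}. The difference estimates for $\cN^+$ and $W$, with $n=4$, show that $\delta(W\cD)$ has norm $O(d)$ on $H^{\frac52}$, a space in which $g_2$ is bounded. Thus $\|\delta\cR\|_{\frac52}\le Cd$, and $\|\delta(K^0\cR)\|_{\frac12}\le Cd$. Each term of $\delta\cR_1$ is a product of one factor that is $O(d)$ in $H^{\frac12}$ and of factors bounded in $H^{\frac52}$. This proves the claim.

The differences of the new iterates have zero initial data and solve
\begin{align*}
(\cL_1+\sigma_1A_1)\delta\phi&=\delta\fg-2\,\delta w_i\pa_i\pa_t\phi_2-\delta b_{ij}\pa_i\pa_j\phi_2-\sigma_1(\delta A)\phi_2-(\sigma_1-\sigma_2)A_2\phi_2,\\
\cT_1\delta\bar\alpha&=\delta\cS-\curl\bar\alpha_2\times\delta U^*-\na(\delta U^*\cdot\bar\alpha_2).
\end{align*}
Since $s\ge5$, the norms $\|\phi_2\|_{\frac72}$, $\|\pa_t\phi_2\|_{\frac52}$ and $\|\bar\alpha_2\|_{3,\curl}$ are bounded. By \eqref{diff} and Lemma \ref{lem:A}, the first right-hand side is $O(d+|\sigma_1-\sigma_2|)$ in $H^{\frac12}$. The second is $O(d)$ in the norm $\|\cdot\|_{2,\curl}$. Now use \eqref{linest} with $r=\frac12$ and \eqref{trest} with $k=2$.
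\end{proof}

\subsection{The limit system}
Decrease $T$ so that $C(M_1,M_2)T\le\frac12$ in \eqref{contr}. Then $\cF_\sigma$ has a unique fixed point $(\kappa,\alpha)\in\cX$. The following argument applies in both cases, and proves Theorem \ref{thm1} in Case I.

\begin{proof}[Existence]
Let $f,z,z^*$ be recovered from the fixed point. By construction $\alpha-m=\na\varphi$. Normalized to have mean zero, $\varphi$ lies in $L^\infty H^s$, and $\pa_t\varphi\in L^\infty H^{s-1}$. Define $p\in L^\infty H^{s-1}$ by $\hat p=D_t^*\varphi$. Since $\cT\alpha=\cS$, formula \eqref{weber} gives the first equation in \eqref{els}. In the same way the second equation holds with some pressure $p^*$. Both $p$ and $p^*$ solve \eqref{neu}, so $\na p^*=\na p$. Thus \eqref{mhd} and \eqref{kin} hold.

By Lemma \ref{lem:curv},
\[
A(1-\Pi)\big([p]+\sigma\kappa\big)=\cL\kappa+\sigma A\kappa-\fg=-(\cL+\sigma A)\Pi\phi .
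\]
The left side has mean zero and the right side is constant in $x'$, so both vanish. Since $A$ is injective, $[p]+\sigma\kappa$ depends only on $t$. We subtract this function from $p^+$ and obtain \eqref{jump}.

We have $|f|\le1-c_0$ because $f\in\mathcal U$. Proposition \ref{prop:into} gives $\sqrt\sigma\|\kappa\|_{s-1}\le M_1$. So \eqref{fest}, \eqref{top} and \eqref{zest} yield
\begin{equation}\label{final}
\|f\|_{s+\frac12}+\sqrt\sigma\|f\|_{s+1}+\|(u,h)\|_{H^s}\le C(M_1).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Uniqueness]
Take any solution with the given data. By \eqref{kin}, $\pa_tf\in L^\infty H^{s-\frac12}$ and $\Pi\pa_tf=0$. So $f(t)\in\mathcal U$ for small $t$. By Lemma \ref{lem:curv}, $\kappa=-H(f)$ solves $\cL\kappa+\sigma A\kappa=\fg$. Solve $D_t^*\varphi=\hat p$ with $\varphi(0)=0$, and put $\alpha=m+\na\varphi$. By \eqref{weber}, $\cT\alpha=\cS$.

These two equations, together with \eqref{chain}, \eqref{gest}, \eqref{curlS} and \eqref{trest}, show that $(\kappa,\alpha)$ belongs to some $\cX(T',M_1',M_2')$. Since $\alpha-m$ is a gradient, Section 5.1 recovers the given solution from $(\kappa,\alpha)$. By uniqueness for the linear problems, $(\kappa,\alpha)$ is a fixed point of $\cF_\sigma$. Enlarging $M_1',M_2'$ and shrinking $T'$, we can place the constructed solution in the same set and make $\cF_\sigma$ a contraction there. So the two solutions agree for small $t$.

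The construction uses the regularity of $f_0$ only through $\|f_0\|_{s+\frac12}+\sqrt\sigma\|f_0\|_{s+1}$. By \eqref{final} and weak continuity in time, the argument can therefore be restarted, with $c_0/2$ in place of $c_0$, at any time up to which the solutions agree. In Case II the stability condition is available at that time, by Step 1 of Proposition \ref{prop:lin}. Hence they agree on $[0,T]$.
\end{proof}

\section{Zero surface tension limit}

\begin{proof}[Proof of Theorem \ref{thm2}]
We are in Case II, so $M_1$, $M_2$ and $T$ do not depend on $\sigma\in[0,\sigma_0]$. Section 5.4 provides a fixed point $x^\sigma\in\cX$ and a unique solution for each such $\sigma$, including $\sigma=0$. Item 1 is \eqref{final}. Item 2 holds because $f^\sigma\in\mathcal U$, and because $c\ge c_0I$ by Step 1 of Proposition \ref{prop:lin} with $\mu=0$. Finally, \eqref{contr} gives
\[
d(x^\sigma,x^0)\le\tfrac12\big(d(x^\sigma,x^0)+\sigma\big).
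\]
So $d(x^\sigma,x^0)\le\sigma$, and item 3 follows from \eqref{diff}.
\end{proof}

\section{Further discussion}

As is also observed in \cite{LL}, equal densities are only a convenience. For constant densities $\rho^\pm>0$, one uses the fields $u^\pm+h^\pm/\sqrt{\rho^\pm}$ and $u^\pm-h^\pm/\sqrt{\rho^\pm}$, the pressures $p^\pm/\rho^\pm$, and the operator $W=\big(\sum_\pm\rho^\pm(\cN^\pm)^{-1}\big)^{-1}$. The splitting in Lemma \ref{lem:curv} becomes
\[
\sum_\pm\rho^\pm(\cN^\pm)^{-1}g^\pm=W^{-1}\frac{\rho^+g^++\rho^-g^-}{\rho^++\rho^-}+\frac{\rho^+\rho^-}{\rho^++\rho^-}\,\cD(g^+-g^-).
\]
Then $w$ is the mass-weighted mean of the horizontal velocities, and
\[
c=\frac1{\rho^++\rho^-}\sum_\pm(\ul h^\pm)'\otimes(\ul h^\pm)'-\frac{4\rho^+\rho^-}{(\rho^++\rho^-)^2}\,v\otimes v .
\]
Section 4 uses no information on $W$ beyond Lemma \ref{lem:A}, so no new symmetrizer has to be computed.

\appendix
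\section{Standard facts}

\subsection{Products}
For $\rho>1$, multiplication by an element of $H^\rho(\T)$ is bounded on $H^r(\T)$ when $|r|\le\rho$. For integers $n\ge2$, multiplication by an element of $H^n(\Om_*^\pm)$ is bounded on $H^k(\Om_*^\pm)$ when $0\le k\le n$. Composition with a smooth function is a smooth map on these algebras, and it is Lipschitz on bounded sets.

\subsection{Elliptic equations}
Constants in the next two lemmas depend only on the Sobolev norm and the ellipticity constant of the coefficient matrix.

\begin{lemma}\label{lem:K}
Let $\mathsf k\in H^\rho(\T)$, $\rho>2$, be a symmetric, uniformly positive matrix. Then $K=-\dv(\mathsf k\na\,\cdot\,)+\Pi$ is an isomorphism from $H^{r+1}$ to $H^{r-1}$ for $0\le r\le\rho$.
\end{lemma}

\begin{proof}
The case $r=0$ is the Lax--Milgram theorem. The identity $K\pa_i\phi=\pa_iK\phi+\dv((\pa_i\mathsf k)\na\phi)$, used with difference quotients, leads from $r-1$ to $r$. Interpolation between $r=0$ and $r=1$ supplies the non-integer values.
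\end{proof}

\begin{lemma}\label{lem:ell}
Let $a\in H^s(\Om_*^\pm)$ be symmetric and uniformly positive, and let $0\le k\le s$ be an integer. Consider
\[
\dv(a\na\varphi+F)=G\ \text{ in }\Om_*^\pm,\qquad (a\na\varphi+F)_3=0\ \text{ on }\Gamma^\pm,
\]
with $G=0$ if $k=0$. On $\{y_3=0\}$ impose either the Dirichlet condition $\varphi=\phi$, or the conormal condition $(a\na\varphi+F)_3=\theta$. In the second case assume $G=0$ and $\Pi\theta=0$. There is a weak solution, unique up to a constant in the second case, and
\[
\|\na\varphi\|_{H^k}+\big\|(a\na\varphi+F)_3|_{y_3=0}\big\|_{k-\frac12}\le C\big(\|F\|_{H^k}+\|G\|_{H^{k-1}}+\mathsf d\big),
\]
where $\mathsf d=\|\phi\|_{k+\frac12}$ or $\mathsf d=\|\theta\|_{k-\frac12}$, respectively.
\end{lemma}

\begin{proof}
For $k=0$, use Lax--Milgram and the normal trace of a divergence-free $L^2$ field. For $k\ge1$ and $i=1,2$, the function $\pa_i\varphi$ solves a problem of the same form, with source zero and with $\pa_iF+(\pa_ia)\na\varphi-Ge_i$ in place of $F$; this is justified by difference quotients. Since $\pa_ia\in H^{s-1}$ is a multiplier on $H^{k-1}$, induction bounds $\na\pa_i\varphi$ in $H^{k-1}$. The equation then gives $\pa_3^2\varphi$.
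\end{proof}

\subsection{Transport equations}
\begin{lemma}\label{lem:tr}
Let $U\in L^\infty H^s(\Om_*^\pm)$ be tangent to the boundary, let $\mathsf b\in L^\infty H^{s-1}(\Om_*^\pm)$ be a matrix, and let $0\le k\le s-1$ be an integer. For $\alpha(0)\in H^k$ and $F\in L^1H^k$, the equation $\pa_t\alpha+U\cdot\na\alpha+\mathsf b\alpha=F$ has a unique solution in $L^\infty H^k$, and
\[
\|\alpha(t)\|_{H^k}\le e^{Ct}\Big(\|\alpha(0)\|_{H^k}+\int_0^t\|F\|_{H^k}\,dt'\Big),
\]
where $C$ depends only on the norms of $U$ and $\mathsf b$.
\end{lemma}

\begin{proof}
The flow of $U$ preserves $\Om_*^\pm$, so the equation is solved along characteristics. For the estimate, differentiate up to $k$ times and integrate by parts. There is no boundary term, and the commutators are controlled because $DU$ and $\mathsf b$ lie in $H^{s-1}$.
\end{proof}

\subsection{The Heinz--Kato inequality}
The following is the self-adjoint case of \cite[Theorem 1]{Kato}. It is essential for us that the constant $\varrho$ is unchanged.

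\begin{lemma}\label{lem:HK}
Let $A_1,A_2$ be nonnegative self-adjoint operators in Hilbert spaces $\cH_1,\cH_2$. Let $P:\cH_1\to\cH_2$ be linear with $\|P\|\le\varrho$. Suppose that $P$ maps the domain of $A_1$ into that of $A_2$, with $\|A_2P\phi\|\le\varrho\|A_1\phi\|$. Then for $0\le\vartheta\le1$, $P$ maps the domain of $A_1^\vartheta$ into that of $A_2^\vartheta$, and $\|A_2^\vartheta P\phi\|\le\varrho\|A_1^\vartheta\phi\|$.
\end{lemma}

\end{document}
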